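\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{\bf The Spin-Torsion coupling and Causality\\ for all Polynomial Extensions of the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all causal models of scalars, massive vectors and gauge fields whose Lagrangian is a polynomial, of any degree, in the massive vectors, the field strengths and the scalar gradients. Up to wedge products, they are the models that become quadratic after a shift of the field strengths, and they need not come from a broken gauge symmetry. For these models, coupled to spinors, gravity and torsion, we prove that the nonlinear field equations propagate within the light cone.
\end{abstract}

\section*{Introduction}
In 1969 Velo and Zwanziger found that a Lorentz-invariant interaction can make a massive vector field propagate faster than light, or make its equations lose hyperbolicity \cite{vz}. The Weinberg-Salam model \cite{w} contains three such fields. They interact with one another, with the Higgs field, and with fermions that also feel the spin-torsion coupling of Kibble and Sciama \cite{k,s}. Fabbri examined this system and found that its characteristic equation is nevertheless $n^2=0$ \cite{f}. That result concerns one Lagrangian, and leaves open which of its features are responsible and which other interactions are allowed.

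We answer both questions for polynomial bosonic interactions. The number of fields, the unbroken gauge group and the degree of the polynomial are arbitrary, and no discrete symmetry is assumed. Theorem \ref{one} gives a necessary and sufficient condition for causality, in the form of an explicit list of Lagrangians. Theorem \ref{two} shows that for every model on the list, with gravity and torsion included, the light cone also bounds the domain of dependence of the nonlinear equations.

\section{The Weinberg-Salam model and its extensions}
We begin with the class of models. Spacetime is four-dimensional with signature $(+,-,-,-)$ and is described by a tetrad $e$. A compact group of unbroken symmetries has connection $\mathcal A$ and curvature $\mathcal F$, and $D$ is the covariant derivative built from $\mathcal A$ and the torsionless connection. Torsion will be added in section \ref{ks}.

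The matter fields are real scalars $\phi^i$, real massive vectors $Z^a$ and commuting spinors $\psi$, in any finite-dimensional representations of the group. The scalars range over an invariant open set. We collect the one-forms and the two-forms of the theory as
\begin{equation}
\theta^I_\mu=\left(Z^a_\mu,\ D_\mu\phi^i\right),\qquad
F^A_{\mu\nu}=\left(D_\mu Z^a_\nu-D_\nu Z^a_\mu,\ \mathcal F_{\mu\nu}\right).
\end{equation}
Their components at a point, in an orthonormal frame, form a vector $w=(\theta,F)$ in a space $\mathcal V$. A dot denotes full contraction of spacetime indices, and $(\theta\wedge\theta')_{\mu\nu}=\theta_\mu\theta'_\nu-\theta_\nu\theta'_\mu$.

The Lagrangian is
\begin{equation}
\mathscr L=\mathscr L_{EH}+L(\phi;w)
+\tfrac i2\left(\overline\psi\gamma^\mu D_\mu\psi-D_\mu\overline\psi\gamma^\mu\psi\right)
+\theta^I_\mu\, j_I^\mu-Y(\phi,\psi),
\label{lag}
\end{equation}
where $\mathscr L_{EH}$ is the Einstein-Hilbert term and $j_I^\mu=\overline\psi\gamma^\mu T_I(\phi)\psi$. The Hermitian flavour matrices $T_I$ may differ for the two chiralities, and $Y$ is any real smooth function. Every term is invariant under the unbroken group and under proper orthochronous Lorentz transformations. We make two assumptions on $L$.
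\begin{itemize}
\item It is a polynomial in $w$, with coefficients that are smooth in $\phi$.
\item Its quadratic part, which by invariance is
\begin{equation}
L_0=\tfrac12K_{IJ}(\phi)\,\theta^I\!\cdot\theta^J-\tfrac14h_{AB}(\phi)\,F^A\!\cdot F^B
\end{equation}
plus terms $*(F^A\wedge F^B)$, has $K$ and $h$ positive definite.
\end{itemize}
The second assumption says that the free fields are neither ghosts nor tachyonic vectors. The Weinberg-Salam model in the unitary gauge belongs to this class, with $Z^a=(W^\pm,Z)$, one scalar $H>-v$ and unbroken group $U(1)$. As in that model, vectors are differentiated only through their curls, so that terms such as $Z^2D_\mu Z^\mu$ are not considered.

Define $Q$ and $P$ by $\delta L=Q_I^\mu\delta\theta^I_\mu+\frac12P_A^{\mu\nu}\delta F^A_{\mu\nu}$. We write $\simeq0$ for an expression that equals, on solutions, a smooth function of $\phi$, $w$ and $\psi$ containing no derivatives. The Dirac equation is
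\begin{equation}
i\gamma^\mu D_\mu\psi=-\theta^I_\mu\gamma^\mu T_I\psi+\partial Y/\partial\overline\psi ,
\label{dirac}
\end{equation}
and it implies $D_\mu j_I^\mu\simeq0$. The equation for $\phi^i$ gives $D_\mu(Q_i^\mu+j_i^\mu)\simeq0$. The equation for $Z^a$ is $D_\mu P_a^{\mu\nu}=Q_a^\nu+j_a^\nu$, and the one for $\mathcal A$ has the same form with the gauge current on the right.

The divergence of the equation for $Z^a$ is the usual constraint. Its left side is a commutator of derivatives, which reduces to a product of $\mathcal F$ and $P$, and so $D_\mu(Q_a^\mu+j_a^\mu)\simeq0$. Adding the identities that follow from the definitions of $\theta$ and $F$, we obtain
\begin{equation}
D_{[\mu}\theta^I_{\nu]}\simeq0,\qquad D_{[\mu}F^A_{\nu\rho]}\simeq0,\qquad
D_\mu Q_I^\mu\simeq0,\qquad D_\mu P_A^{\mu\nu}\simeq0 .
\label{sys}
\end{equation}

\subsection{The Velo-Zwanziger problem}
Consider a wave front with normal $n$, across which $w$ is continuous and its first derivatives jump by $n_\mu\delta w$, while $e$ and $\psi$ are continuously differentiable. The first two equations in (\ref{sys}) require
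\begin{equation}
\delta w=n\circ q:=\left(n\,\pi^I,\ n\wedge b^A\right)
\end{equation}
for some \emph{polarization} $q=(\pi^I,b^A_\mu)$, in which $b^A$ is defined modulo $n$. The last two require $q$ to lie in the kernel of the symmetric form
\begin{equation}
M(n;w)[q,q']=L''(w)[\,n\circ q,\ n\circ q'\,],
\end{equation}
where $L''$ is the Hessian with respect to $w$.

The Einstein and Dirac equations contain no derivatives of $w$, and their own characteristics are null, up to gauge. Second derivatives of $e$ and $\psi$ do not occur in (\ref{sys}). Hence $M$ determines all the fronts that are not null.

Following \cite{vz}, we call the model \emph{causal} if two conditions hold for all values of $\phi$ and $w$.
\begin{itemize}
\item[(C1)] No time-like $n$ is characteristic, that is, $M(n;w)$ is nondegenerate modulo $b^A\propto n$.
\item[(C2)] The equations are hyperbolic. That is, for every orthonormal pair of a time-like $\tau$ and a space-like $k$, the polynomial $\Delta(\omega)=\det M(\omega\tau+k;w)$, computed on the polarizations with $b^A\!\cdot k=0$, has only real roots.
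\end{itemize}
Together they place all the roots of $\Delta$ in $[-1,1]$. For the free Lagrangian $L_0$ we have
\begin{equation}
M_0(n)[q,q]=n^2\left(K_{IJ}\pi^I\pi^J-h_{AB}\,b^A\!\cdot b^B\right)+h_{AB}(n\cdot b^A)(n\cdot b^B).
\label{free}
\end{equation}
Its determinant is a nonzero multiple of $(\omega^2-1)^d$, where $d$ counts three for each massive vector, two for each gauge field and one for each scalar.

\begin{theorem}\label{one}
The model is causal if and only if
\begin{align}
L={}&\tfrac12K_{IJ}\,\theta^I\!\cdot\theta^J-\tfrac14h_{AB}\,G^A\!\cdot G^B-V\nonumber\\
&+*\left(c_{AB}\,G^A\wedge G^B+c_{AIJ}\,G^A\wedge\theta^I\wedge\theta^J
+c_{IJKL}\,\theta^I\wedge\theta^J\wedge\theta^K\wedge\theta^L\right),
\label{normal}
\end{align}
where
\begin{equation}
G^A=F^A+\tfrac12f^A_{IJ}\,\theta^I\wedge\theta^J ,\qquad f^A_{IJ}=-f^A_{JI}.
\label{shift}
\end{equation}
Here $V$, $f$ and the $c$'s are functions of $\phi$, restricted only by the unbroken symmetry. In this case $\Delta$ is a nonzero multiple of $(\omega^2-1)^d$ on every background.
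\end{theorem}

\paragraph{Proof of sufficiency.}
Two operations leave $\Delta$ unchanged.

The first is the addition of the wedge terms in the second line of (\ref{normal}), written with $F$ in place of $G$. Every component of $n\circ q$ is a form divisible by $n$, and $n\wedge n=0$. These terms are therefore affine along each line $w+\varepsilon\,n\circ q$ and do not contribute to $M$.

The second is the change of variables $(\theta,F)\mapsto(\theta,G)$. It maps the line through $w$ with direction $n\circ(\pi,b)$ to a line with the same parameter and with direction
\[
n\circ\left(\pi^I,\ b^A+f^A_{IJ}\pi^I\theta^J\right).
\]
Thus it changes $M$ by a triangular transformation of the polarizations with unit determinant.

These operations reduce (\ref{normal}) to $L_0-V$, which is causal by (\ref{free}).

\paragraph{Proof of necessity.}
Fix $\phi$. Since $L$ is a polynomial, it is invariant under the complex proper Lorentz group. This group contains $-1$, so $L$ is even in $\theta$. It also contains transformations that exchange any two axes up to nonzero factors, for instance $e^0\mapsto ie^1$, $e^1\mapsto ie^0$. So if an invariant polynomial has no monomial with a given pattern of spacetime indices, it has none with any permuted pattern. We call this \emph{exchanging indices}.

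All invariants are contractions with the metric and the Levi-Civita tensor \cite{weyl}. The cubic ones are $F^{A\mu\nu}\theta^I_\mu\theta^J_\nu$, $*(F^A\wedge\theta^I\wedge\theta^J)$ and those of type $FFF$. As $h$ is invertible, a unique choice of $f$ in (\ref{shift}) removes the first kind. We make this change, rename $G$ as $F$, and subtract the wedge terms. The result is a causal Lagrangian
\begin{equation}
L=L_0-V+N ,
\end{equation}
in which the invariant polynomial $N$ has no terms of degree less than three and none of type $F\theta\theta$. It also has no monomial of type $\theta_0\theta_1\theta_2\theta_3$, since these occur only in the wedge term. We must show that $N=0$.

For time-like $n$, the form $M(n;0)=M_0(n)$ is positive definite modulo $b\propto n$. By (C1) and the connectedness of $\mathcal V$, the same holds for every $w$. By continuity,
\begin{equation}
M(n;w)\geq0\quad\text{for all $w$ and all time-like or null $n$.}
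\label{pos}
\end{equation}

We prove that $N$ vanishes on the subspaces $\mathcal V_1\subset\mathcal V_2\subset\mathcal V_3\subset\mathcal V_4=\mathcal V$ in turn. The nonzero components in $\mathcal V_1$ are $\theta_0$ and $F_{0j}$. The space $\mathcal V_{r+1}$ is obtained from $\mathcal V_r$ by adding the components $z$ whose lowest index is $r$:
\begin{equation}
z=(\theta_1,F_{12},F_{13}),\qquad z=(\theta_2,F_{23}),\qquad z=(\theta_3)
\end{equation}
for $r=1,2,3$ respectively. Flavour indices are understood. We write $\mathbf E^A$ and $\mathbf B^A$ for the electric and magnetic parts of $F^A$.

\medskip\noindent\emph{Step 1: $N=0$ on $\mathcal V_1$.}
Take a polarization $q$ with $b_0=b_1=0$, and let $n$ vary in the plane of $e^0$ and $e^1$. Boosts in this plane leave $q$ fixed, so $L(n\circ q)=\ell(n^2)$ for a polynomial $\ell$.

Put $n=x(e^0+e^1)+(e^0-e^1)$, so that $n^2=4x$. Two derivatives in $x$ and (\ref{pos}) give $\ell''\geq0$ on the whole real line. Next put $n=\varepsilon e^0+se^1$. Two derivatives at $\varepsilon=0$ give $\ell'(-s^2)\geq0$. Hence $0\leq\ell'\leq\ell'(0)$ on the negative half-line, and the polynomial $\ell'$ is constant.

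It follows that $L(se^0\circ q)=\ell(s^2)$ has degree at most two in $s$. So $N$ vanishes on the subspace $F_{01}=0$ of $\mathcal V_1$, and by a rotation on the subspace $F_{02}=0$ as well.

By (\ref{pos}) with $n=e^0$, the function $L$ is convex on $\mathcal V_1$. If $N$ did not vanish there, its homogeneous part of highest degree $m$ would be convex too, being the limit of $s^{-m}L(sw)$ as $s\to\infty$. This part vanishes on the two subspaces, and every point of $\mathcal V_1$ is the midpoint of a point of one and a point of the other. It is therefore nonpositive. A convex function bounded above on a vector space is constant, which is a contradiction.

\medskip\noindent\emph{Step 2: $N$ has no cubic part.}
With $\boldsymbol\Phi^A=\mathbf E^A+i\mathbf B^A$, the remaining cubic invariants are
\[
\mathrm{Re}\left(C_{ABC}\,\boldsymbol\Phi^A\cdot\boldsymbol\Phi^B\times\boldsymbol\Phi^C\right),
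\]
where $C$ is complex and totally antisymmetric. Step 1 gives $\mathrm{Re}\,C=0$.

Take a background whose only nonzero components are $F^A_{23}=x^A$, the normal $n=e^0$, and polarizations with only $b_2$ and $b_3$. By Step 1 and an exchange of indices, $N$ has no monomial all of whose factors carry the index $2$, and likewise for the index $3$. Therefore
\[
M[q,q]=h_{AB}\left(b_2^Ab_2^B+b_3^Ab_3^B\right)+2\beta_{AB}(x)\,b_2^Ab_3^B .
\]
Here $\beta$ is a polynomial with $\beta(0)=0$, whose linear part is a nonzero multiple of $\mathrm{Im}\,C_{ABC}\,x^C$. By (\ref{pos}) it is bounded, so it vanishes, and $C=0$.

\medskip\noindent\emph{Step 3: if $N=0$ on $\mathcal V_r$, then its restriction to $\mathcal V_{r+1}$ has no term linear in $z$.}
Call a component of $w$ \emph{$(\mu\nu)$-odd} if exactly one of its indices belongs to $\{\mu,\nu\}$. Set $n_\pm=e^0\pm e^r$ and write
\[
w=n_+\circ u_++n_-\circ u_-+w_0 .
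\]
The polarizations $u_\pm$ have $b_0=b_r=0$, and $w_0$ collects the components that are not $(0r)$-odd. The $(0r)$-odd components, among them $z$, are the sums and differences of the components of $u_\pm$.

A boost acts as $(u_+,u_-,w_0)\mapsto(su_+,u_-/s,w_0)$. Hence every monomial of $N$ has equal degrees in $u_+$ and $u_-$. If $w\in\mathcal V_r$, then $(su_+,su_-,w_0)\in\mathcal V_r$ too, and so
\[
N(s^2u_+,u_-,w_0)=N(su_+,su_-,w_0)=0 .
\]
Being a polynomial, $N$ then vanishes on the whole line $w_s=(su_+,u_-,w_0)$, whose direction is $n_+\circ u_+$.

By (\ref{free}) we have $M_0(n_+)[u_+,\cdot\,]=0$. Thus $M(n_+;w_s)[u_+,u_+]=0$. A null vector of a nonnegative form lies in its kernel, so (\ref{pos}) gives $M(n_+;w_s)[u_+,\cdot\,]=0$. This says that $\partial N/\partial u_+$ is constant along the line:
\[
\frac{\partial N}{\partial u_+}(u_+,u_-,w_0)=\frac{\partial N}{\partial u_+}(0,u_-,w_0)\qquad\text{on }\mathcal V_r .
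\]
The right side is linear in $u_-$, by the equality of degrees. In the same way $\partial N/\partial u_-$ is linear in $u_+$ on $\mathcal V_r$. Consequently $\partial N/\partial z$, restricted to $\mathcal V_r$, is homogeneous of degree one in the $(0r)$-odd components.

Now let $z\,\mathfrak m$ be a monomial of $N$, with $\mathfrak m$ built from components of $\mathcal V_r$. We have shown that $\mathfrak m$ has exactly one $(0r)$-odd factor. Exchanging $0$ with an index $j<r$ preserves $\mathcal V_r$ and $z$. So $\mathfrak m$ has exactly one $(jr)$-odd factor for each $j<r$. There are four cases.
\begin{itemize}
\item $r=3$. Each of $\theta_0,\theta_1,\theta_2$ is odd for one of the pairs $(03),(13),(23)$, and each component of $F$ is odd for two of them. So either $\mathfrak m$ has degree two or it is of type $\theta_0\theta_1\theta_2$.
\item $r=2$. Each component of $\mathcal V_2$ is $(02)$-odd or $(12)$-odd. So $\mathfrak m$ has degree at most two.
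\item $r=1$ and $z=F_{1j}$. Exchanging $1$ with $j$ shows that $\mathfrak m$ also has exactly one $(0j)$-odd factor. Each component of $\mathcal V_1$ is $(01)$-odd or $(0j)$-odd, so again $\mathfrak m$ has degree at most two.
\item $r=1$ and $z=\theta^I_1$. The derivatives $\partial N/\partial\theta^I_j$ on $\mathcal V_1$ form a spatial vector $\mathbf J(\theta_0,\mathbf E)$, covariant under rotations. Since $N$ is even in $\theta$, the only $(01)$-odd factor of $\mathfrak m$ is a $\theta_0$, and the other factors are of type $F_{01}$. By covariance there are polynomials $\alpha_J$ such that $\mathbf k\cdot\mathbf J=\theta_0^J\alpha_J(\mathbf k\cdot\mathbf E)$ for all unit vectors $\mathbf k$. If all the $\mathbf E^A$ lie along the first axis, the part of $\alpha_J$ of degree $p$ depends on $\mathbf k$ as $k_1^p$. This is linear in $\mathbf k$ only for $p=1$. So $\mathfrak m$ has degree two.
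\end{itemize}
In every case $z\,\mathfrak m$ has degree at most three or is of type $\theta_0\theta_1\theta_2\theta_3$. By the normalization of $N$ and Step 2, no such monomial occurs.

\medskip\noindent\emph{Step 4: if $N=0$ on $\mathcal V_r$, then $N=0$ on $\mathcal V_{r+1}$.}
Suppose not. Write the points of $\mathcal V_{r+1}$ as $(y,z)$ with $y\in\mathcal V_r$, and expand $N=\sum N_{p,m}$ by the degree $p$ in $y$ and the degree $m$ in $z$. By Step 3, only terms with $m\geq2$ occur. We look for backgrounds on which the Hessian of $N$, restricted to $\mathcal V_{r+1}$, has only a $zz$ block $\Sigma$.

If some $N_{p,2}$ is nonzero, the backgrounds $(y,0)$ have this property, with $\Sigma=\partial_z^2N(y,0)$.

Otherwise all terms have $m\geq3$. Let $a\geq0$ be the largest value of $p/(m-2)$ among them, and take the backgrounds $(sy,s^{-a}z)$ with $s\to\infty$. The $zz$ block of the Hessian of $N_{p,m}$ scales as $s^{p-a(m-2)}$. The $yz$ and $yy$ blocks carry the further factors $s^{-1-a}$ and $s^{-2-2a}$. The Hessian therefore converges to the $zz$ block
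\[
\Sigma=\sum_{p=a(m-2)}\partial_z^2N_{p,m}(y,z).
\]
In both cases $\Sigma$ is a nonzero polynomial in $(y,z)$ that vanishes at the origin.

Take $n=\omega e^0+e^r$ and polarizations with $b_r=0$. Then $n\circ q\in\mathcal V_{r+1}$, and its $z$ components are $\delta z=(\pi,\ b_j\text{ with }j>r)$. These are arbitrary and do not depend on $\omega$. By (\ref{free}), the form $M$ equals or converges to
\begin{equation}
(\omega^2-1)\,|q|_\perp^2+h_{AB}\,b_0^Ab_0^B+\Sigma[\delta z,\delta z],
\end{equation}
where $|q|_\perp^2=K_{IJ}\pi^I\pi^J+\sum_{j\neq0,r}h_{AB}\,b_j^Ab_j^B$.

Its determinant is a nonzero multiple of $\prod_i(\omega^2-1+\rho_i)$, where the $\rho_i$ are the eigenvalues of the last term relative to $|q|_\perp^2$. This polynomial is a limit of polynomials with all their roots in $[-1,1]$. By Hurwitz's theorem its own roots lie there, so $0\leq\rho_i\leq1$ for all $(y,z)$. Then $\Sigma$ is a bounded polynomial that vanishes at the origin. It is therefore zero, which is a contradiction.

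\medskip
Steps 1 and 4 give $N=0$ on $\mathcal V$. Undoing the two operations yields (\ref{normal}). Its coefficients are uniquely determined by the Taylor coefficients of $L$, so they are smooth in $\phi$ and covariant under the unbroken group.\qed

\paragraph{The electroweak couplings.}
Let $g$ be the weak coupling and $\vartheta$ the Weinberg angle. Keep the standard kinetic terms, and give the $C$- and $P$-even cubic vertices arbitrary constant strengths $g_1^Z,\kappa_Z,\kappa_\gamma$, in the notation of \cite{hpzh}. These vertices fix the shift (\ref{shift}):
\begin{align}
G^\pm&=DW^\pm\pm ig\cos\vartheta\,g_1^Z\,Z\wedge W^\pm,\nonumber\\
G^Z&=dZ+ig\cos\vartheta\,\kappa_Z\,W^+\wedge W^-,\\
G^\gamma&=\mathcal F-ig\sin\vartheta\,\kappa_\gamma\,W^+\wedge W^- .\nonumber
\end{align}
The standard model has $g_1^Z=\kappa_Z=\kappa_\gamma=1$, so Theorem \ref{one} contains the result of \cite{f}. Every other choice also has a causal completion. Expanding $-\frac12G^+\!\cdot G^--\frac14G^Z\!\cdot G^Z-\frac14G^\gamma\!\cdot G^\gamma$, we find that the non-derivative quartic vertices must be exactly
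\begin{align}
&\tfrac12g^2\left(\kappa_\gamma^2\sin^2\vartheta+\kappa_Z^2\cos^2\vartheta\right)
\left[(W^+\!\cdot W^+)(W^-\!\cdot W^-)-(W^+\!\cdot W^-)^2\right]\nonumber\\
&+g^2\cos^2\vartheta\,(g_1^Z)^2\left[(Z\cdot W^+)(Z\cdot W^-)-(Z\cdot Z)(W^+\!\cdot W^-)\right].
\end{align}
The parity-odd couplings $\tilde\kappa_\gamma$, $\tilde\kappa_Z$ and $g_5^Z$ are wedge terms and remain free. The vector masses may be any positive functions of $H$. The $FFF$ couplings $\lambda_\gamma,\lambda_Z$ and their duals must vanish, whatever polynomial terms of higher degree are added.

In particular, causality imposes no Jacobi identity on $f$ and no relation between masses and couplings. It differs in this respect from tree-level unitarity, which does lead to spontaneously broken gauge theories \cite{clt}.

\paragraph{The role of the hypotheses.}
The restriction to polynomials cannot be dropped. Take one massive vector with $L=-\frac14F\cdot F+\ell(x)$, where $x=Z\cdot Z$ and $\ell'(x)=\exp(\frac14\operatorname{arsinh}x)$. Its only non-null fronts obey $\ell'n^2+2\ell''(n\cdot Z)^2=0$. Since $\ell'>0$, $\ell''>0$ and $\ell'+2x\ell''>0$ everywhere, this quadratic form is Lorentzian and is positive on time-like $n$. So the model is causal.

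Moreover, (C1) and (C2) are imposed at all amplitudes. The theorem does not forbid other interactions in an effective theory that is used only for weak fields.

\paragraph{Earlier work.}
The standard model was treated in \cite{f} and, as reported there, by Farkas and Pocsik. The failure of the quartic self-interaction of one vector goes back to \cite{vz}, and it has recently been studied dynamically \cite{mz,chwb,cr}. A sextic potential remains hyperbolic at all amplitudes \cite{rubio,ru}; Theorem \ref{one} shows that it must then be superluminal on some background. Banerjee and Singh observed that massive Yang-Mills theory remains hyperbolic, and asked whether further self-interactions must spoil this \cite{bs}. Theorem \ref{one} lists the polynomial ones in our class that preserve both hyperbolicity and causality.

For a single Maxwell field, necessary and sufficient inequalities for causality were obtained in \cite{spl}, and they were used in \cite{rt} to exclude several families of Lagrangians. The inequality (\ref{pos}) is the familiar positivity condition of \cite{adams}, which was applied to electroweak quartic couplings in \cite{vecchi}. The strong-field failure exploited in Step 4 is of the kind known from \cite{spl,rt} and from the Skyrme model \cite{wong}.

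For one field, the characteristic equation splits into effective metrics that can be inspected directly. For several fields it does not split in general, and terms of $M$ linear in $\omega$ can keep the roots real even when the spatial part has the wrong sign. Steps 3 and 4 remove these terms. We know of no earlier classification for arbitrarily many fields and arbitrary degree.

\subsection{The Kibble-Sciama coupling}\label{ks}
We now add a contorsion $X$ to the connection in the gravitational and Dirac terms \cite{k,s}. Up to a divergence, the Lagrangian gains
\begin{equation}
\tfrac12X\cdot\mathcal QX+X\cdot\mathcal S ,
\label{tor}
\end{equation}
where $\mathcal Q$ is a nondegenerate invariant form and $\mathcal S$ is the spin density of the fermions.

We allow more general couplings. The form $\mathcal Q$ may be any nondegenerate invariant function of $\phi$. The source $\mathcal S$ may be any covariant linear combination, with coefficients depending on $\phi$, of the $\theta^I$ and of vector and axial spinor currents. This covers Holst and Nieh-Yan terms with Higgs-dependent coefficients and the non-minimal fermion couplings discussed in \cite{kssz}.

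The torsion equation gives $X=-\mathcal Q^{-1}\mathcal S$, and (\ref{tor}) becomes $-\frac12\mathcal S\cdot\mathcal Q^{-1}\mathcal S$. By Lorentz invariance this is a sum of scalar products of two $\theta$'s, of a $\theta$ and a current, and of two currents. It therefore changes only $K$, $T_I$ and $Y$ in (\ref{lag}). We assume that the new $K$ is positive definite, which is automatic in the Kibble-Sciama case because $K$ is then unchanged. Whether $L$ has the form (\ref{normal}) does not depend on $K$, $T_I$ or $Y$. So these torsion couplings can neither destroy causality nor restore it.

A characteristic determinant with repeated roots does not by itself give an energy estimate. It therefore remains to show that the models (\ref{normal}) have the expected domain of dependence. Let $\Omega$ be the torsionless spin connection. We use the gauge
\begin{equation}
\Box x^\mu=0,\qquad\nabla^\mu\Omega_\mu=0,\qquad\nabla^\mu\mathcal A_\mu=0 .
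\label{gauge}
\end{equation}
A \emph{lens} is a compact region swept out by a smooth family of space-like hypersurfaces with a common boundary, and the first of them is its base.

\begin{theorem}\label{two}
Let $L$ have the form (\ref{normal}), and let torsion be coupled as above. Consider two smooth solutions for which $e,\mathcal A,Z,\phi,\psi$ and their first derivatives agree on an open piece $S$ of a space-like hypersurface in a coordinate patch. Near $S$, both can be brought to the gauge (\ref{gauge}) by transformations that are trivial to first order on $S$. They then coincide, torsion included, in every lens of the first metric that has its base in $S$ and on which both are defined in this gauge.
\end{theorem}

\paragraph{Proof.}
Call a form \emph{exterior} if it is a polynomial in $\theta$ and $F$ under the wedge product, with coefficients depending on $\phi$. By the first two equations in (\ref{sys}), its covariant exterior derivative is $\simeq0$. Equivalently, the divergence of its dual is $\simeq0$. In particular this applies to $G^A$. From (\ref{normal}),
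\begin{align}
P_A^{\mu\nu}&=-h_{AB}G^{B\mu\nu}+(\text{dual of an exterior form}),\\
Q_I^\mu&=K_{IJ}\theta^{J\mu}+P_A^{\mu\nu}f^A_{IJ}\theta^J_\nu+(\text{dual of an exterior form}).
\end{align}
The last equation in (\ref{sys}) now gives $D_\mu G^{A\mu\nu}\simeq0$. Since $P$ is antisymmetric, the divergence of the middle term of $Q$ involves derivatives of $w$ only through $D_\mu P^{\mu\nu}$ and the curl of $\theta$. It is therefore $\simeq0$, and the third equation in (\ref{sys}) gives $D^\mu\theta^I_\mu\simeq0$. The bosonic system has become semilinear:
\begin{equation}
D_{[\mu}\theta^I_{\nu]}\simeq0,\qquad D^\mu\theta^I_\mu\simeq0,\qquad
D_{[\mu}G^A_{\nu\rho]}\simeq0,\qquad D^\mu G^A_{\mu\nu}\simeq0 .
\label{semi}
\end{equation}

The conditions (\ref{gauge}) are linear wave equations for the new coordinates, and semilinear wave equations for the change of Lorentz frame and the change of gauge. They can be solved near $S$ with data equal to the identity to first order. On $S$, the second derivatives of the new coordinates are fixed by the metric and its first derivatives. Hence the variables
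\[
U=(e,\ \partial e,\ \psi,\ \partial\psi,\ \mathcal A,\ \phi,\ \theta,\ G)
\]
of the two solutions still agree on $S$. We now find equations for $\mathcal A$, $e$ and $\psi$ whose sources are functions of $U$.

The divergence of $\mathcal A$ vanishes. Its curl is a function of $\mathcal A$ and $\mathcal F$, and so of $U$.

For the tetrad, take the divergence of $\nabla_\mu e_\nu=-\Omega_\mu e_\nu$. By (\ref{gauge}), $\nabla^\mu\nabla_\mu e_\nu$ is a function of $e$ and $\partial e$. In harmonic coordinates, $\nabla^\mu\nabla_\mu e_\nu$ differs from $g^{\alpha\beta}\partial_\alpha\partial_\beta e_\nu$ by a Ricci term and by terms of first order. The Einstein equations express the Ricci tensor through the energy tensor, which is a function of $U$. So $g^{\alpha\beta}\partial_\alpha\partial_\beta e_\nu$ is a function of $U$.

For the spinors, apply $\gamma^\nu D_\nu$ to (\ref{dirac}). On the left we obtain $D^\mu D_\mu\psi$ and terms in the scalar curvature and in $\mathcal F$, which are functions of $U$. The only derivatives of the connections in $D^\mu D_\mu\psi$ are the divergences that vanish by (\ref{gauge}). On the right, $\theta$ is differentiated only in $\gamma^\nu\gamma^\mu D_\nu\theta_\mu$. This is a combination of its divergence and its curl, which are given by (\ref{semi}). So $g^{\alpha\beta}\partial_\alpha\partial_\beta\psi$ is a function of $U$.

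Thus we know the curl and the divergence of $\theta^I$, of $\mathcal A$, and of the gradient of each real component of $e$ and $\psi$. Let $\Theta$ be any of these one-forms, and let $\partial_{\hat\mu}$ denote derivatives along the frame. Its frame components obey
\[
\partial_{\hat0}\Theta_0-\sum_j\partial_{\hat\jmath}\Theta_j=\dots,\qquad
\partial_{\hat0}\Theta_j-\partial_{\hat\jmath}\Theta_0=\dots,
\]
where the dots are smooth functions of $U$. By (\ref{semi}), each $G^A$ obeys the Maxwell evolution equations with sources of the same kind. The derivatives $\partial_{\hat0}e$, $\partial_{\hat0}\psi$ and $\partial_{\hat0}\phi$ are themselves functions of $U$. Altogether,
\begin{equation}
\mathbb A^{\hat\mu}\,\partial_{\hat\mu}U=\mathbb B(U)
\label{sh}
\end{equation}
with constant symmetric matrices $\mathbb A^{\hat\mu}$. The eigenvalues of $\mathbb A^{\hat\mu}n_{\hat\mu}$ are $n_0$ and $n_0\pm|\mathbf n|$. This matrix is therefore positive definite for every future time-like $n$.

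Subtract the equations (\ref{sh}) for the two solutions. On a lens, their difference $\delta U$ satisfies $|\mathbb A^{\hat\mu}\partial_{\hat\mu}\delta U|\leq\mathrm{const}\,|\delta U|$, with the frame of the first solution. Let $\mathcal E(s)$ be the integral of $\delta U^T\mathbb A^{\hat\mu}n_{\hat\mu}\,\delta U$ over the leaf with parameter $s$ and future unit normal $n$. The divergence theorem gives $\mathcal E(s)\leq\mathrm{const}\int_0^s\mathcal E$, because $\delta U=0$ on the base. By Gronwall's inequality $\delta U=0$ throughout the lens. The torsion is a function of $U$, so it agrees as well.\qed

\medskip
The tools in the second half of this proof are standard. They are harmonic coordinates \cite{cb}, the Lorenz gauge for the spin connection \cite{vpe} and the energy method for symmetric hyperbolic systems \cite{fr}. For gauge theories with Higgs and spinor fields, the Cauchy problem has long been studied by such methods \cite{cbc}. The additional ingredient here is (\ref{semi}), which holds for all the models (\ref{normal}) even when there is no broken gauge symmetry to restore. Theorem \ref{two} concerns the uniqueness of solutions and their domain of dependence; we have not discussed their existence.

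\section*{Conclusion}
We have determined all causal models in the polynomial class (\ref{lag}). They are quadratic in $\theta$ and in the shifted field strengths $G$, up to wedge products, and their wave fronts are all null. Any other Lagrangian in the class has a time-like characteristic normal or loses hyperbolicity on some background. The standard model is causal because its vector self-interactions complete a square, a property that it shares with many models that are not spontaneously broken gauge theories. The spin-torsion couplings considered here leave this classification unchanged, and for every model in it the nonlinear equations propagate within the light cone.

\begin{thebibliography}{99}
\bibitem{vz} G. Velo, D. Zwanziger, Phys. Rev. \textbf{188}, 2218 (1969).
\bibitem{w} S. Weinberg, Phys. Rev. Lett. \textbf{19}, 1264 (1967).
\bibitem{k} T. W. B. Kibble, J. Math. Phys. \textbf{2}, 212 (1961).
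\bibitem{s} D. W. Sciama, Rev. Mod. Phys. \textbf{36}, 463 (1964).
\bibitem{f} L. Fabbri, \emph{The Spin-Torsion coupling and Causality for the Standard Model}, arXiv:0908.2349.
\bibitem{weyl} H. Weyl, \emph{The Classical Groups} (Princeton University Press, 1939).
\bibitem{hpzh} K. Hagiwara, R. D. Peccei, D. Zeppenfeld, K. Hikasa, Nucl. Phys. B \textbf{282}, 253 (1987).
\bibitem{clt} J. M. Cornwall, D. N. Levin, G. Tiktopoulos, Phys. Rev. D \textbf{10}, 1145 (1974).
\bibitem{mz} Z.-G. Mou, H.-Y. Zhang, Phys. Rev. Lett. \textbf{129}, 151101 (2022).
\bibitem{chwb} K. Clough, T. Helfer, H. Witek, E. Berti, Phys. Rev. Lett. \textbf{129}, 151102 (2022).
\bibitem{cr} A. Coates, F. M. Ramazano\u{g}lu, Phys. Rev. Lett. \textbf{129}, 151103 (2022).
\bibitem{rubio} M. E. Rubio, G. Lara, M. Bezares, M. Crisostomi, E. Barausse, Phys. Rev. D \textbf{110}, 063015 (2024).
\bibitem{ru} F. M. Ramazano\u{g}lu, K. \.{I}. \"Unl\"ut\"urk, arXiv:2606.23731.
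\bibitem{bs} N. Banerjee, J. Singh, arXiv:2505.22119.
\bibitem{spl} G. O. Schellstede, V. Perlick, C. L\"ammerzahl, arXiv:1604.02545.
\bibitem{rt} J. G. Russo, P. K. Townsend, arXiv:2401.04167.
\bibitem{adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis, R. Rattazzi, JHEP \textbf{10}, 014 (2006).
\bibitem{vecchi} L. Vecchi, arXiv:0704.1900.
\bibitem{wong} W. W.-Y. Wong, arXiv:1011.3029.
\bibitem{kssz} G. K. Karananas, M. Shaposhnikov, A. Shkerin, S. Zell, Phys. Rev. D \textbf{104}, 064036 (2021).
\bibitem{cb} Y. Four\`es-Bruhat, Acta Math. \textbf{88}, 141 (1952).
\bibitem{vpe} M. H. P. M. van Putten, D. M. Eardley, Phys. Rev. D \textbf{53}, 3056 (1996).
\bibitem{fr} K. O. Friedrichs, Comm. Pure Appl. Math. \textbf{7}, 345 (1954).
\bibitem{cbc} Y. Choquet-Bruhat, D. Christodoulou, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{14}, 481 (1981).
\end{thebibliography}
\end{document}
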